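# A short proof of the classification of weakly maximal subgroups of the Grigorchuk group and the torsion GGS groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leemann proved that a weakly maximal subgroup of the first Grigorchuk group, or of a torsion GGS group, is either generalized parabolic or has a block structure. He characterized the second case by seven equivalent conditions. The known proof uses Pervova's theorems on maximal subgroups, the subgroup induction property, and the structure theory of finitely generated subgroups. We give a short proof of the full theorem that uses none of these.

## 1. The theorem, and what is new

Let $p$ be a prime, let $X=\mathbb Z/p$, and let $T=X^*$ be the rooted tree of words over $X$. The *cone* $[v]\subseteq\partial T$ is the set of rays through the vertex $v$. The sections of an automorphism $g$ are defined by $g(vw)=g(v)\,g|_v(w)$. On the stabilizer of $v$, the map $\pi_v(g)=g|_v$ is a homomorphism.

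For $H\le \operatorname{Aut}T$, we write $\mathrm{St}_H$ for pointwise stabilizers and $\mathrm{SSt}_H$ for setwise stabilizers. We write $\mathrm{Rist}_H(v)$ for the group of elements of $H$ acting trivially outside $[v]$, and we put
$$H_v=\pi_v(\mathrm{St}_H(v)).$$

Throughout, $G$ is the first Grigorchuk group or a torsion GGS group; both are recalled in §2. The following definitions are those of [Le].

- A subgroup of $G$ is *weakly maximal* if it is maximal among the subgroups of infinite index.
- A subgroup is *generalized parabolic* if it equals $\mathrm{SSt}_G(C)$ for a closed, non-open set $C\subseteq\partial T$ on which it acts minimally.
- Let $U$ be a finite non-empty set of pairwise incomparable vertices. A subgroup $D\le G$ is a *diagonal block on $U$* if it fixes each $u\in U$, acts trivially outside $\bigcup_{u\in U}[u]$, and is mapped by each $\pi_u$ injectively onto a finite-index subgroup of $G$.
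- A *block subgroup* is a finite product of diagonal blocks whose cones are all pairwise disjoint. A subgroup has a *block structure* if it contains a block subgroup with finite index.

**Theorem** (Leemann [Le, Theorem 1.13]). *For a weakly maximal subgroup $W$ of $G$, the following are equivalent.*

1. *$W$ has a block structure.*
2. *For some $n$, $W_v$ has finite index in $G$ for all $v\in X^n$.*
3. *For some $n$, $W_v=G$ for all $v\in X^n$.*
4. *$\mathrm{Rist}_W(v)=1$ for some vertex $v$.*
5. *$W$ has finitely many orbit closures in $\partial T$.*
6. *$W$ is not generalized parabolic.*
7. *$W$ is finitely generated.*

### The known proof

The only proof I know of is the one in [Le]. Three implications carry its difficulty.

- **(7)⇒(6)** uses the subgroup induction property. This is due to Grigorchuk and Wilson [GW] for the Grigorchuk group, to Garrido [Ga] for the Gupta–Sidki 3-group, and to Francoeur and Leemann [FL] for all torsion GGS groups.
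- **(5)⇒(3)** uses Pervova's theorems that the maximal subgroups of $G$ have finite index [P1, P2]. For the Grigorchuk group, these are combined with lemmas of [GW] in an argument due to Francoeur. For GGS groups, they are combined with a circulant matrix computation.
- **(3)⇒(1)** uses the main step in the proof of the structure theorem of Francoeur, Grigorchuk, Leemann and Nagnibeda [FGLN, Theorem 6.13].

### The new proof

We prove these three implications directly, in the following form.

**Proposition A.** *If $C\subseteq\partial T$ is closed and not open, then $\mathrm{SSt}_G(C)$ is not finitely generated.*

**Proposition B.** *If $H\le G$ has finitely many orbit closures, then $H_v=G$ for all sufficiently long $v$.*

**Proposition C.** *If $H\le G$ and $H_v=G$ for all $v\in X^n$, then $H$ has a block structure.*

The contribution is the proof, which quotes only the textbook facts (F1)–(F3) of §2.

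- Subgroup induction is replaced by one observation: finitely many elements of $G$ have only rooted sections deep in the tree, except along finitely many rays.
- Pervova's theorems are replaced by a short length reduction, applied directly to level-transitive subgroups. No maximal, Frattini or dense subgroups occur.
- The structure theory is replaced by an explicit description of the blocks. They are given by the minimal supports of elements of $\mathrm{St}_H(X^n)$, on the level $n$ of the hypothesis.

Several ideas are borrowed. The plan for Proposition B is Pervova's: find a directed generator in a section, then shorten a second element (see also [AKT, Proposition 5.4]). The squaring step comes from Grigorchuk's proof that his group is torsion. Lemma 1 is the tree-primitivity of [FGLN, Corollaries 4.6 and 4.7], reproved here. Lemma 2 uses the standard commutator trick [Gr] and is in the spirit of Wilson's basal subgroups [Wi]. The easy implications in §6 largely follow [Le].

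## 2. Standard facts

We use throughout the identities
$$(gh)|_v=g|_{h(v)}\,h|_v,\qquad (H_v)_w=H_{vw},\qquad (gHg^{-1})_{g(v)}=g|_v\,H_v\,(g|_v)^{-1}.\tag{2.1}$$

Let $a$ be the automorphism that adds $1$ to the first letter of a word, and let $A=\langle a\rangle$. An automorphism fixing the first level is written $(g|_0,\dots,g|_{p-1})$. We name the letters so that the recursion occurs at $0$. Then $G=\langle A,B\rangle$, where $B$ is as follows.

- **Grigorchuk group.** Here $p=2$ and $B=\{1,b,c,d\}\cong(\mathbb Z/2)^2$, with $b=(c,a)$, $c=(d,a)$ and $d=(b,1)$.
- **Torsion GGS group.** Here $B=\langle b\rangle\cong\mathbb Z/p$, with $b=(b,a^{e_1},\dots,a^{e_{p-1}})$. The $e_i\in\mathbb Z/p$ are not all zero, and being torsion means that $\sum e_i=0$ [Vo]. So *at least two of the $e_i$ are non-zero*.

In both cases, $\sigma(s)=s|_0$ is an automorphism of $B$, and $\omega_i(s)=s|_i$ is a homomorphism $B\to A$ for each $i\neq0$. Some $\omega_i$ is onto.

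For the following facts, see [dlH, Chapter VIII], [Gr] and [FZ].

**(F1)** $G$ is an infinite torsion group, closed under taking sections, and $G_v=G$ for all $v$. It is *branch*: it is level-transitive, and $\prod_{v\in X^n}\mathrm{Rist}_G(v)$ has finite index for all $n$. It is *just infinite*: its non-trivial normal subgroups have finite index.

**(F2)** $G/G'\cong A\times B$. Thus there are retractions $\alpha\colon G\to A$ and $\beta\colon G\to B$ with $\alpha(B)=\beta(A)=1$. The map $\alpha$ records the action on the first level.

**(F3)** For each $g\in G$, all sections of $g$ on all sufficiently deep levels lie in $A\cup B$.

We need two consequences of (F1). First, if $N\le G$ has finite index, then $\pi_v(\mathrm{Rist}_N(v))$ has finite index in $G$. Second, two finite-index subgroups of $G$ never commute elementwise, because a finitely generated virtually abelian torsion group is finite. In particular, non-trivial normal subgroups of $G$ have trivial centralizer.

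Finally, any $H\le G$ acts on $\partial T$ by isometries, so its orbit closures partition $\partial T$. There is just one exactly when $H$ is level-transitive. By compactness, there are finitely many exactly when all of them are open. This holds when $H$ has finite index, since a dense $G$-orbit is then a finite union of $H$-orbits.

## 3. Proof of Proposition A

Suppose that $W=\mathrm{SSt}_G(C)$ is generated by a finite symmetric set $S$. By (F3), choose $n$ such that all level-$n$ sections of elements of $S$ lie in $A\cup B$. Then for $g\in S$ and $|v|\ge n$ we have $g|_v\in A$, unless $v$ lies on one of the finitely many rays $w0^\infty$ with $w\in X^n$.

The complement of $C$ is the disjoint union of the maximal cones that it contains. Let $O$ be the set of vertices defining these cones. It is $W$-invariant, and it is infinite because $C$ is not open. A ray passes through at most one vertex of $O$. Hence, for some $m\ge n$, the set $O\cap X^m$ is non-empty and avoids all the rays $w0^\infty$ above.

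So $g|_v\in A$ for all $g\in S$ and all $v\in O\cap X^m$. Since $O\cap X^m$ is $W$-invariant, (2.1) gives the same for all $g\in W$. But for such a vertex $v$, the group $W$ contains $\mathrm{Rist}_G(v)$, whose image under $\pi_v$ is infinite. This is a contradiction. ∎

## 4. Proof of Proposition B

Choose $n$ such that every orbit closure of $H$ is a union of level-$n$ cones. Then $H_v$ is level-transitive for all $v\in X^n$. So we may assume that $H$ itself is level-transitive. It now suffices to find one vertex $v$ with $H_v=G$. Indeed, by (2.1) and (F1), the same then holds on the whole level of $v$ and on all deeper levels.

Let $\mathcal F$ be the family of all $G$-conjugates of the groups $H_v$. Its members are level-transitive, and it is closed under conjugation and under $L\mapsto L_v$. We must show that $G\in\mathcal F$.

### Step 1: $\beta$ is non-trivial on some member of $\mathcal F$

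For $g\in\mathrm{St}_G(X)$ we have
$$\alpha(g|_1)=\prod_{i\ne1}\omega_{1-i}\bigl(\sigma^{-1}\beta(g|_i)\bigr).$$
Indeed, both sides are homomorphisms, and they agree on the generators $a^ksa^{-k}$ ($s\in B$) of $\mathrm{St}_G(X)$.

Let $L\in\mathcal F$. Since $L$ is transitive on $X^2$, the left side is non-trivial for some $g\in\mathrm{St}_L(1)=\mathrm{St}_L(X)$. Hence $\beta(L_i)\ne1$ for some $i$.

For the Grigorchuk group, the only factor on the right has $i=0$, and $\omega_1(\sigma^{-1}b)=\omega_1(d)=1$. So in that case we obtain more:
$$\beta(L_0)\not\le\langle b\rangle\quad\text{for all }L\in\mathcal F.\tag{4.1}$$

### Step 2: some member of $\mathcal F$ contains a non-trivial element of $B$

Take $h\in L\in\mathcal F$ with $\beta(h)\ne1$. Since $h$ has finite order, (F3) gives $n$ such that all level-$n$ sections of all powers of $h$ lie in $A\cup B$. For every $g\in G$,
$$\prod_{v\in X^n}\beta(g|_v)=\sigma^n\beta(g),$$
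because both sides are homomorphisms that agree on $A\cup B$.

Take $g=h$ and group the factors according to the cycles of $h$ on $X^n$. A cycle of length $k$ through $v$ contributes $\beta(h^k|_v)$. Some contribution is non-trivial. The corresponding element $h^k|_v$ of $L_v$ lies in $A\cup B$, and hence in $B\setminus\{1\}$.

### Step 3 for GGS groups

By Step 2, some $L\in\mathcal F$ contains $b$. If $x\in L$ and $x(0)=i\ne 0$, then $x^{-1}bx$ fixes $0$, with section $(x|_0)^{-1}a^{e_i}x|_0$. Hence
$$b,x\in L,\quad x(0)=i,\quad e_i\ne0\quad\Longrightarrow\quad b,\ (x|_0)^{-1}a\,x|_0\in L_0.\tag{4.2}$$

Let $\ell(g)$ be the least number of letters from $B$ in a word over $A\cup B$ representing $g$. By (4.2), some $L\in\mathcal F$ contains both $b$ and a conjugate $g^{-1}ag$. Choose $L$ and $g$ with $m=\ell(g)$ least. Multiplying $g$ on the left by a power of $a$, we may write
$$g=\prod_{t=1}^m a^{k_t}s_ta^{-k_t},\qquad s_t\in B,\ k_t\in X.$$
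Let $m_k$ be the number of indices $t$ with $k_t=k$. Then $\ell(g|_k)\le m_k$.

Let $e_i\ne0$, and apply (4.2) to $x=g^{-1}a^ig$. Here $x|_0=(g|_i)^{-1}g|_0$, so minimality gives $m\le m_i+m_0$. Thus every $k_t$ lies in $\{0,i\}$. This holds for two different values of $i$, so every $k_t$ is $0$. Therefore $g\in B\le L$. It follows that $a\in L$, and so $L=G$.

### Step 3 for the Grigorchuk group

Write $\omega=\omega_1$. Call a triple $(L,s,x)$ *good* if
$$L\in\mathcal F,\qquad 1\ne s\in B\cap L,\qquad x\in L,\qquad \alpha(x)=a,\qquad\beta(x)\notin\langle s\rangle.$$

Good triples exist. By Step 2, some $K\in\mathcal F$ meets $\{b,c,d\}$. Since $\sigma$ permutes this set cyclically, $b\in L=K_{0^n}$ for some $n\ge1$. The group $L$ is generated by its elements outside $\ker\alpha$. By (4.1), one of these elements $x$ has $\beta(x)\notin\langle b\rangle$.

Choose a good triple and an expression $x=t_0at_1\cdots at_m$, with $t_i\in B$, such that $m$ is least. Then $m$ is odd. Conjugating by $t_0$, which commutes with $s$, we may assume that $x=at_1\cdots at_m$.

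Consider the following operation. If $\beta(x)=d$, first replace $x$ by $xs$. This keeps the triple good and changes only $t_m$. Now $\beta(x)\in\{b,c\}$. Put
$$y=x^2|_0=\omega(t_1)\sigma(t_2)\cdots\omega(t_m)\cdot\sigma(t_1)\omega(t_2)\cdots\sigma(t_m),\tag{4.3}$$
where $\omega$ and $\sigma$ alternate. Then $\alpha(y)=\omega\beta(x)=a$ and $\beta(y)=\sigma\beta(x)$. So $(L_0,\sigma s,y)$ is good.

Minimality of $m$ forces $\omega(t_i)=a$ for all $i$. Thus (4.3) reads $y=at'_1\cdots at'_m$, where $t'_1,\dots,t'_{m-1}$ is a rearrangement of $\sigma(t_1),\dots,\sigma(t_{m-1})$. The new triple is again minimal, so we can repeat the operation.

If $m>1$, performing the operation three times shows that $t_1$, $\sigma(t_1)$ and $\sigma^2(t_1)$ all lie in $\omega^{-1}(a)=\{b,c\}$. This is impossible, so $m=1$.

Now repeat the operation until $s=b$. Then $x$ is $ac$ or $ad=ac\cdot b$. So $L$ contains $b$, $ac$ and $(ac)b(ac)^{-1}=aba$. Hence $L_0$ contains
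$$b|_0=c,\qquad (aba)|_0=a,\qquad (ac)^2|_0=ad,$$
and therefore $L_0=G$. ∎

## 5. Proof of Proposition C

**Lemma 1.** *Let $Y\subseteq\partial T$ be non-empty and open. If every $G$-translate of $Y$ is equal to $Y$ or disjoint from it, then $Y$ is a cone.*

*Proof.* We first observe that if $B\le L\le G$ and $L$ acts non-trivially on $X$, then $L$ is level-transitive. Indeed, $L$ is transitive on $X$. The group $L_0$ contains $\sigma(B)=B$. It also acts non-trivially on $X$, because it is conjugate to $L_i\supseteq\omega_i(B)=A$ for a suitable $i$. By induction, every $L_{0^n}$ is transitive on $X$, which proves the observation.

Let $[u]$ be the smallest cone containing $Y$. Since $G_u=G$, we may assume that $u$ is the root. Since $G$-orbits are dense, we may translate $Y$ so that $0^\infty\in Y$. Then $L=\mathrm{SSt}_G(Y)$ contains every $g\in G$ with $g(0^\infty)\in Y$. In particular, it contains $B$.

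The set $Y$ meets some cone $[i]$ with $i\ne0$. So $L$ also contains an element sending $0^\infty$ into the open set $Y\cap[i]$. By the observation, $L$ is level-transitive. Hence the non-empty open $L$-invariant set $Y$ is all of $\partial T$. ∎

**Lemma 2.** *Let $(E_i)_{i\in I}$ be a non-empty family of non-trivial subgroups of $G$, closed under conjugation, with $[E_i,E_j]=1$ for $i\ne j$. Then there are pairwise incomparable vertices $u_i$ such that $E_i\le\mathrm{Rist}_G(u_i)$ and $\pi_{u_i}(E_i)$ has finite index in $G$.*

*Proof.* The group $N$ generated by the $E_i$ is normal in $G$, so it has finite index. It normalizes each $E_i$.

Suppose that $e\in E_i$ moves a vertex $w$. For $r\in\mathrm{Rist}_N(w)$, the element $rer^{-1}e^{-1}$ lies in $E_i$ and agrees with $r$ on $[w]$. So $(E_i)_w$ has finite index in $G$. Two finite-index subgroups of $G$ never commute, so $E_i$ and $E_j$ move no common vertex when $i\ne j$.

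Let $Y_i$ be the set of rays moved by some element of $E_i$. These sets are non-empty and open, and we have just shown that they are pairwise disjoint. As $G$ permutes them, Lemma 1 gives $Y_i=[u_i]$ for some vertex $u_i$. Hence $E_i\le\mathrm{Rist}_G(u_i)$. Finally, $N$ fixes $u_i$, and $\pi_{u_i}(E_i)=\pi_{u_i}(N)$ has finite index in $G_{u_i}=G$. ∎

*Proof of Proposition C.* Let $M=\mathrm{St}_H(X^n)$, a normal subgroup of finite index in $H$. For $g\in M$, put
$$\operatorname{supp}g=\{v\in X^n: g|_v\ne1\}.$$
Call $V\subseteq X^n$ a *circuit* if it is minimal under inclusion among the supports of non-trivial elements of $M$. For each circuit $V$, define
$$D_V=\{g\in M:\operatorname{supp}g\subseteq V\}.$$
This is a non-trivial normal subgroup of $M$. Minimality of circuits has two consequences:

- $\pi_v$ is injective on $D_V$ for each $v\in V$;
- $[D_V,D_{V'}]\le D_V\cap D_{V'}=1$ for distinct circuits $V$ and $V'$.

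We show that $P=\prod_V D_V$ is a block subgroup of finite index in $H$.

**$P$ is a block subgroup.** The group $H$ permutes the circuits, and $hD_Vh^{-1}=D_{h(V)}$. Fix a vertex $v$ lying in some circuit. Since $H_v=G$, the family $(\pi_v(D_V))_{V\ni v}$ is closed under conjugation by $G$. So Lemma 2 applies to it, and gives pairwise incomparable vertices $u(v,V)$.

Doing this for every such $v$, we see that $D_V$ is a diagonal block on the set of concatenations
$$U_V=\{v\,u(v,V):v\in V\}.$$
The cones $[v\,u(v,V)]$ are pairwise disjoint as $(v,V)$ varies. Thus $P$ is a block subgroup.

**$P$ has finite index.** Choose one vertex $u_V\in U_V$ for each circuit. Let $M_1$ be the subgroup of $M$ fixing all the $u_V$. It contains $P$ and has finite index in $H$. Consider the homomorphism
$$\rho\colon M_1\to\prod_V G,\qquad g\mapsto (g|_{u_V})_V .$$
The image $\rho(P)=\prod_V\pi_{u_V}(D_V)$ has finite index in $\prod_VG$. So it suffices to show that $\rho$ is injective.

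Let $g\in\ker\rho$. Then $[g,D_V]\le D_V\cap\ker\pi_{u_V}=1$ for every $V$, so $g$ centralizes $P$. Suppose that $g\ne1$. Then $\operatorname{supp}g$ contains a circuit; take a vertex $v$ in it. The element $g|_v\ne1$ centralizes $\pi_v(P)$, which is a non-trivial normal subgroup of $H_v=G$. This is impossible by §2. ∎

## 6. Proof of the theorem

We prove
$$(6)\Rightarrow(5)\Rightarrow(3)\Rightarrow(1)\Rightarrow(7)\Rightarrow(6),\qquad (3)\Rightarrow(2)\Rightarrow(5),\qquad(3)\Rightarrow(4)\Rightarrow(6).$$

**(6)⇒(5).** Suppose that $W$ has infinitely many orbit closures. Then one of them, $C$, is not open. The group $\mathrm{SSt}_G(C)$ has infinite index, because the closed invariant sets of a finite-index subgroup are open. It contains $W$, so it equals $W$. Since $W$ acts minimally on $C$, it is generalized parabolic.

**(5)⇒(3)** is Proposition B, and **(3)⇒(1)** is Proposition C.

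**(1)⇒(7).** A diagonal block is isomorphic to a finite-index subgroup of $G$, so it is finitely generated. Hence $W$ is finitely generated.

**(7)⇒(6)** follows from Proposition A, and **(3)⇒(2)** is trivial.

**(2)⇒(5).** For $v\in X^n$, the group $W_v$ has finitely many orbit closures. So each of the finitely many cones $[v]$ is covered by finitely many orbit closures of $W$.

**(3)⇒(4).** For $v\in X^n$, the group $\pi_v(\mathrm{Rist}_W(v))$ is normal in $W_v=G$. So $\mathrm{Rist}_W(v)$ is trivial or has finite index in $\mathrm{Rist}_G(v)$. If the second alternative held for all $v\in X^n$, then $W$ would have finite index in $G$.

**(4)⇒(6).** Suppose that $W=\mathrm{SSt}_G(C)$ is generalized parabolic. The interior of $C$ is a proper open $W$-invariant subset of $C$, so it is empty by minimality. Hence every cone $[v]$ contains a cone $[u]$ disjoint from $C$. Therefore $\mathrm{Rist}_W(v)\supseteq\mathrm{Rist}_G(u)$ is infinite for every $v$. ∎
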